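\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{introthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\AL}{\mathbb L}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\tr}{\mathrm{tr}}

\title{A short proof of rigidity for affine vertex algebras\\ at admissible levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that the ordinary modules of a simple affine vertex operator algebra at admissible level form a rigid category, and hence a ribbon fusion category. This is Creutzig's theorem if the Lie algebra is simply laced, and the proof works for all types. A simple module without a dual would give two square matrices whose commutator has only positive diagonal entries, which is impossible.
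\end{abstract}

\section{Introduction}

Modules of a vertex operator algebra often form a braided tensor category, and the contragredient of a module is then the obvious candidate for its dual. To confirm that it is a dual one has to show that a certain coefficient of the associativity isomorphism is non-zero. Since associativity is defined by analytic continuation of correlation functions, this coefficient can rarely be computed.

This note concerns the category $\cO_\ell(\g)$ of ordinary modules of the simple affine vertex operator algebra $\AL_\ell(\g)$ at an admissible level $\ell$. It is semi-simple by a theorem of Arakawa \cite{Ar1}. Creutzig, Huang and Yang \cite{CHY} constructed its braided tensor structure, conjectured that it is rigid, and proved this for $\mathfrak{sl}_2$. Creutzig then settled the simply-laced case \cite[Main Theorem 1]{C}. We give a new proof of his theorem, which needs no assumption on the type.

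\begin{introthm}
For every simple Lie algebra $\g$ and every admissible level $\ell$, the braided tensor category $\cO_\ell(\g)$ is rigid, with duals given by contragredient modules. With the twist $e^{2\pi iL_0}$ it is a ribbon fusion category.
\end{introthm}

This is Theorem \ref{thm:rigid} together with Corollary \ref{cor:ribbon}. From vertex algebra theory we use the existence of the tensor structure, semi-simplicity with finitely many simple objects, and the standard properties of contragredient modules. The further results of \cite{C} on fusion rules, Hopf links and modularity are neither used nor reproved.

\subsection{Earlier proofs}

The proof in \cite{C} transports rigidity from a principal W-algebra. It relies on the coset realization of these algebras \cite{ACL}, their rationality \cite{Ar2}, Huang's rigidity and modularity theorem \cite{H}, a computation of W-algebra fusion rules, and the theory of vertex algebra extensions \cite{CKM}.

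The simplest earlier proof known to us goes through the theorem of Etingof and Penneys that a semi-simple braided r-category of moderate growth is rigid \cite[Cor.~1.3]{EP}. It covers all types, see \cite[Cor.~A.3]{CFKLN} and \cite[Thm.~6.2]{LW}, so the statement of our Main Theorem is known. For a simple object $X$ without a dual, Etingof and Penneys lift the $n!$ permutations to the braid group on $n$ strands. A normal form for these lifts and a rewriting lemma for their quotients allow them to evaluate the closures of these quotients. It follows that the lifts are linearly independent in $\End(X^{\boxtimes n})$, and for large $n$ this contradicts an exponential bound on the dimension. The same method is extended to non-semi-simple categories in \cite{McR}.

\subsection{Rigidity from a commutator}

Our proof has no tensor powers, braid group combinatorics or growth estimate. Let $X$ be simple, let $Y$ be its contragredient, and let $d:Y\boxtimes X\to\one$ be a non-zero pairing. For any object $A$, let $K(A)$ be the part of $A\boxtimes Y$ that pairs to zero with $X$. If $Y$ is not dual to $X$, then one hexagon identity and the naturality of the braiding give an embedding
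\[
\bigl(X\boxtimes K(A)\bigr)\oplus A\ \hookrightarrow\ K(X\boxtimes A).
\]
So the commutator of the operators $K$ and $X\boxtimes-$ on the Grothendieck group has positive trace. This group has finite rank, and we have a contradiction.

Several ingredients are borrowed. The plan of playing a vanishing zigzag against a finiteness property is due to Etingof and Penneys, as is the choice of the candidate coevaluation. Our identities \eqref{eq:zero} and \eqref{eq:one} correspond to their rules that a curl is zero and a loop is one. The passage from a non-zero zigzag to a dual is standard, see \cite[Lem.~2.1]{EP}. The object $K(A)$ is the kernel of the canonical map from $A\boxtimes Y$ to the internal Hom from $X$ to $A$, and for $A=X$ this kernel appears in McRae's rigidity criterion, see \cite{McR}. The last step is the classical reason why finite matrices cannot satisfy the Heisenberg relation. What is new, to our knowledge, is the embedding above and its use in place of the factorial growth argument. The resulting Theorem \ref{thm:criterion} is a special case of \cite[Thm.~1.1]{EP}, but no result of \cite{C}, \cite{EP} or \cite{McR} enters its proof.

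\section{Braided categories and null morphisms}\label{sec:cat}

\subsection{Conventions}\label{sec:conv}

Let $\cC$ be a $\CC$-linear abelian braided monoidal category with bilinear tensor product $\boxtimes$, simple unit $\one$ and braiding $c$. We assume that every object is a finite direct sum of simple objects, that simple objects have only scalar endomorphisms, and that the set $\Sim(\cC)$ of their isomorphism classes is finite. In particular all monomorphisms and epimorphisms split. We suppress associativity and unit constraints, as permitted by Mac Lane's theorem \cite[Ch.~2]{EGNO}. The hexagon identity that we need then reads
\begin{equation}\label{eq:hexagon}
c_{X,A\boxtimes Y}=(\Id_A\boxtimes c_{X,Y})\circ(c_{X,A}\boxtimes\Id_Y).
\end{equation}

A \textbf{dual} of $X$ is an object $Y$ with an evaluation $d:Y\boxtimes X\to\one$ and a coevaluation $b_X:\one\to X\boxtimes Y$ such that
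\begin{equation}\label{eq:zigzag}
(\Id_X\boxtimes d)\circ(b_X\boxtimes\Id_X)=\Id_X,\qquad
(d\boxtimes\Id_Y)\circ(\Id_Y\boxtimes b_X)=\Id_Y.
\end{equation}
The category is \textbf{rigid} if every object has a dual. In a braided category a dual on one side is also a dual on the other \cite[Sec.~7]{JS}, so this agrees with the two-sided definition.

\subsection{Null morphisms}

Fix objects $X,Y$ and a morphism $d:Y\boxtimes X\to\one$.

\begin{defi}
For $f:B\to A\boxtimes Y$ put
\[
f^\flat:=(\Id_A\boxtimes d)\circ(f\boxtimes\Id_X)\ :\ B\boxtimes X\to A.
\]
We call $f$ \textbf{null} if $f^\flat=0$.
\end{defi}

The map $f\mapsto f^\flat$ is linear. For $g:B_1\to B$, $h:A\to A_1$ and any object $Z$, functoriality of $\boxtimes$ gives
\begin{equation}\label{eq:rules}
\begin{gathered}
(f\circ g)^\flat=f^\flat\circ(g\boxtimes\Id_X),\qquad
\bigl((h\boxtimes\Id_Y)\circ f\bigr)^\flat=h\circ f^\flat,\\
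(\Id_Z\boxtimes f)^\flat=\Id_Z\boxtimes f^\flat.
\end{gathered}
\end{equation}
So each of these three operations preserves null morphisms.

\begin{lem}\label{lem:K}
For every object $A$ there is a subobject $j_A:K(A)\hookrightarrow A\boxtimes Y$ such that a morphism to $A\boxtimes Y$ is null if and only if it factors through $j_A$. The assignment $A\mapsto K(A)$ is an additive functor.
\end{lem}

\begin{proof}
Among the subobjects of $A\boxtimes Y$ whose inclusion is null, choose $K(A)$ of maximal length. Morphisms that factor through it are null by the first rule in \eqref{eq:rules}. Conversely, let $f:B\to A\boxtimes Y$ be null. Then $(j_A,f):K(A)\oplus B\to A\boxtimes Y$ is null. So is the inclusion of its image, because this inclusion is the composite of $(j_A,f)$ with a section of the epimorphism onto the image. By maximality the image is $K(A)$, and hence $f$ factors through $j_A$.

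By the second rule, $h\boxtimes\Id_Y$ maps $K(A)$ into $K(A_1)$ for all $h:A\to A_1$. Thus $K$ is a subfunctor of the additive functor $-\boxtimes Y$, and so it is additive.
\end{proof}

\section{Ordinary modules and their contragredients}

Let $\g$ be a simple Lie algebra with Coxeter number $h$, dual Coxeter number $h^\vee$ and lacing number $r^\vee$. A level $\ell$ is admissible if $\ell+h^\vee=u/v$ for coprime positive integers $u,v$, where $u\geq h^\vee$ if $(v,r^\vee)=1$ and $u\geq h$ otherwise. Fix such a level and let $V=\AL_\ell(\g)$, with the Sugawara conformal vector. A $V$-module is ordinary if it is the direct sum of finite-dimensional $L_0$-eigenspaces and the real parts of its conformal weights are bounded below. We write $\AL_\ell(\lambda)$ for the simple highest-weight module of level $\ell$ whose top space has highest weight $\lambda$, so that $V=\AL_\ell(0)$. The space of intertwining operators of type $\binom{W}{M\ N}$ is denoted by $I\binom{W}{M\ N}$.

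We need three known results. None of them involves rigidity.

\begin{thm}\label{thm:Ar}\textup{\cite[Main Theorem]{Ar1}}
Every object of $\cO_\ell(\g)$ is a finite direct sum of simple objects. Up to isomorphism there are finitely many simple objects, each of the form $\AL_\ell(\lambda)$ with $\lambda$ dominant integral.
\end{thm}

\begin{thm}\label{thm:CHY}\textup{\cite[Thm.~6.6]{CHY}}
The category $\cO_\ell(\g)$ is a vertex tensor category in the sense of Huang, Lepowsky and Zhang. In particular it is a $\CC$-linear braided monoidal category with unit $V$ and twist $\theta=e^{2\pi iL_0}$, and
\[
\Hom(M\boxtimes N,W)\cong I\binom{W}{M\ N}
\]
for all objects $M,N,W$.
\end{thm}

By these two Theorems and Schur's lemma, $\cO_\ell(\g)$ satisfies the assumptions of Section \ref{sec:conv}. The third result holds for any vertex operator algebra.

\begin{thm}\label{thm:FHL}\textup{\cite[Secs.~5.2--5.5]{FHL}, \cite[Sec.~3]{HLZ}}
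The graded dual $M'$ of an ordinary module $M$ is an ordinary module with the same conformal weights, the contragredient of $M$. It is simple if $M$ is. For ordinary modules $M,N,W$ one has
\[
I\binom{W}{M\ N}\cong I\binom{W}{N\ M},\qquad
I\binom{W}{M\ N}\cong I\binom{N'}{M\ W'}.
\]
\end{thm}

\section{A criterion for rigidity}

We return to a category $\cC$ as in Section \ref{sec:conv}.

\begin{thm}\label{thm:criterion}
Let $X$ and $Y$ be simple objects of $\cC$ and let $d:Y\boxtimes X\to\one$ be non-zero. Then $Y$ is a dual of $X$ with evaluation $d$.
\end{thm}

\begin{proof}
Since $\one$ is simple, the non-zero morphism $d\circ c_{X,Y}$ is an epimorphism, and so it splits. Choose $b:\one\to X\boxtimes Y$ with
\begin{equation}\label{eq:loop}
d\circ c_{X,Y}\circ b=\Id_\one.
\end{equation}
We claim that $b^\flat=(\Id_X\boxtimes d)\circ(b\boxtimes\Id_X)\in\End(X)$ is non-zero.

Suppose instead that $b$ is null, and let $K$ be the functor of Lemma \ref{lem:K}. For any object $A$ consider
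\begin{align*}
\alpha&:=\Id_X\boxtimes j_A &&:\ X\boxtimes K(A)\to X\boxtimes A\boxtimes Y,\\
\beta&:=(c_{X,A}^{-1}\boxtimes\Id_Y)\circ(\Id_A\boxtimes b) &&:\ A\to X\boxtimes A\boxtimes Y,\\
p&:=(\Id_A\boxtimes d)\circ c_{X,A\boxtimes Y} &&:\ X\boxtimes A\boxtimes Y\to A.
\end{align*}
As $j_A$ and $b$ are null, so are $\alpha$ and $\beta$ by \eqref{eq:rules}. Hence both factor through $K(X\boxtimes A)$. Naturality of the braiding gives
\begin{equation}\label{eq:zero}
p\circ\alpha=(\Id_A\boxtimes d)\circ(j_A\boxtimes\Id_X)\circ c_{X,K(A)}
=j_A^\flat\circ c_{X,K(A)}=0,
\end{equation}
while \eqref{eq:hexagon} and \eqref{eq:loop} give
\begin{equation}\label{eq:one}
p\circ\beta=\Id_A\boxtimes(d\circ c_{X,Y}\circ b)=\Id_A.
\end{equation}
Moreover $\alpha$ has a left inverse, because $j_A$ has one. If $\alpha\circ x+\beta\circ y=0$, then applying $p$ shows that $y=0$, and then $x=0$. Therefore $(\alpha,\beta)$ induces a monomorphism
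\begin{equation}\label{eq:embedding}
\bigl(X\boxtimes K(A)\bigr)\oplus A\ \hookrightarrow\ K(X\boxtimes A).
\end{equation}

The additive functors $K$ and $X\boxtimes-$ act on the Grothendieck group of $\cC$, which is free on the finite non-empty set $\Sim(\cC)$. Let $\mathsf K$ and $\mathsf X$ be their matrices. Take $A$ simple in \eqref{eq:embedding} and compare the multiplicities of $A$ on the two sides:
\[
(\mathsf X\mathsf K)_{A,A}+1\ \leq\ (\mathsf K\mathsf X)_{A,A}.
\]
Summing over $A$ gives $\tr(\mathsf X\mathsf K)+|\Sim(\cC)|\leq\tr(\mathsf K\mathsf X)$. But the two traces are equal. This contradiction proves the claim.

Since $X$ is simple, $b^\flat=\zeta\,\Id_X$ for a non-zero scalar $\zeta$, and $b_X:=\zeta^{-1}b$ satisfies the first identity in \eqref{eq:zigzag}. Since $Y$ is simple, the left side of the second identity is $\eta\,\Id_Y$ for a scalar $\eta$. Applying the two evaluations in either order, we find
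\[
\eta\, d=(d\boxtimes d)\circ(\Id_Y\boxtimes b_X\boxtimes\Id_X)
=d\circ(\Id_Y\boxtimes b_X^\flat)=d.
\]
Hence $\eta=1$.
\end{proof}

\section{The ribbon structure on ordinary modules}

Let $\g$ be any simple Lie algebra, $\ell$ an admissible level and $V=\AL_\ell(\g)$.

\begin{thm}\label{thm:rigid}
For every object $M$ of $\cO_\ell(\g)$ the contragredient $M'$ is a dual of $M$. In particular $\cO_\ell(\g)$ is rigid.
\end{thm}

\begin{proof}
The module $V'$ is simple and ordinary. Its top space is one-dimensional and hence a trivial $\g$-module, so $V'\cong\AL_\ell(0)=V$. Let $X$ be a simple object. Then $X'$ is simple, and Theorems \ref{thm:FHL} and \ref{thm:CHY} give
\[
I\binom{X}{V\ X}\cong I\binom{X}{X\ V}\cong I\binom{V'}{X\ X'}
\cong I\binom{V'}{X'\ X}\cong\Hom(X'\boxtimes X,V).
\]
The first space contains the action of $V$ on $X$, which is non-zero. So there is a non-zero morphism $X'\boxtimes X\to V$, and $X'$ is a dual of $X$ by Theorem \ref{thm:criterion}. A general object is a finite direct sum of simple ones, and the direct sum of their duals is a dual of it.
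\end{proof}

\begin{cor}\label{cor:ribbon}
With the twist $\theta=e^{2\pi iL_0}$, the category $\cO_\ell(\g)$ is a ribbon fusion category.
\end{cor}

\begin{proof}
By Theorems \ref{thm:Ar}, \ref{thm:CHY} and \ref{thm:rigid} it is a braided fusion category with twist $\theta$. It remains to check that $\theta_{M'}$ is the dual of the morphism $\theta_M$, and by additivity we may take $M$ simple. The conformal weights of $M$ then lie in a single coset $\Delta+\mathbb Z$, and $M'$ has the same weights. So both morphisms equal $e^{2\pi i\Delta}\,\Id_{M'}$.
\end{proof}

\end{document}
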